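\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{key}{Key words}
\newtheorem*{ams}{A.M.S. Classification}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\Nonext}{\mathrm{Nonext}}

\begin{document}

\title[Aging branching process and bus line by monotonicity]{Aging branching process and infinite bus line: a proof by monotonicity}
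\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bansaye and Camanes proved a Kesten--Stigum theorem for a branching process whose maximal age grows with time, and used it to describe buses on an infinite line. We give a short elementary proof. The cumulative number of births solves a scalar linear equation with delay, driven by a small noise. Each fundamental solution of this equation, divided by the mean, is non-decreasing and bounded, and the theorem follows by dominated convergence. No spine, ergodic estimate or spectral theory is needed.

The same argument covers immigration, bounded ages and offspring laws with only an $L\log L$ moment. We also give complete proofs of the limit theorem for one bus and of the coalescence criterion for two buses.
\end{abstract}

\maketitle

\begin{key} Aging branching processes, Kesten--Stigum theorem, Immigration, Delay equations, Polling.
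\end{key}
\begin{ams} 60J80, 60K25, 60F15.
\end{ams}

\tableofcontents

\section{Introduction \& Main results}

A bus that loses time at one station finds more customers at the next ones, and so loses more time. Bansaye and Camanes \cite{BC} described this effect by a branching process with a time-dependent maximal age. Their analysis rests on a Kesten--Stigum theorem for that process, and our purpose is to simplify its proof. We first recall the two models and the results of \cite{BC}.

\subsection{The bus line}

Stations are indexed by $\N=\{0,1,2,\ldots\}$. Customers reach the stations $n\geq1$ according to independent Poisson processes of rate $\alpha\in(0,1)$. A bus needs time $\tau>0$ to travel between consecutive stations, and one unit of time to let a customer board. The patience of the customers is given by integers $d_n$ such that
\begin{equation}\tag{A}\label{A}
d_1=1,\qquad d_2=2,\qquad d_n\leq d_{n+1}\leq d_n+1 .
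\end{equation}
Two buses leave station $n$ at times $H_n$ and $H'_n$, where $H_0=0$ and $H'_0=\mu>0$. The first bus reaches station $n$ at time $H_{n-1}+\tau$. It serves the customers who arrive there after time $H_{n-d_n}$, and leaves as soon as none of them is waiting. The second bus reaches station $n$ at time $H'_{n-1}+\tau$ and does the same with the customers who arrive after time $\max(H'_{n-d_n},H_n)$. The buses coalesce at station
\[
N=\inf\{n\geq0: H_n\geq H'_n\}.
\]

\subsection{Results for the buses}

For $m>0$ and $a\in\N$, let $\varrho(a)$ be the positive solution of
\[
m\,(x^{-1}+\cdots+x^{-a-1})=1,
\]
and put $\varrho(\infty)=1+m$. For the bus line we take $m=\alpha/(1-\alpha)$. Then $\varrho(d-2)-1$ has the sign of $m(d-1)-1$, which is that of $\alpha d-1$. Below, $d\geq 2$ is an integer.

\begin{theorem*}[\cite{BC}]
$(i)$ If $d_n=d\wedge n$ and $\varrho(d-2)<1$, then $H_n/n$ converges a.s.\ to a constant $c>\tau$, and $(H_n-cn)/\sqrt n$ has a non-degenerate Gaussian limit law.

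\noindent $(ii)$ If $d_n=d\wedge n$ and $\varrho(d-2)>1$, or if $d_n\to\infty$, then $H_n/m_n$ converges a.s.\ to a limit in $(0,\infty)$, where
\begin{equation}\label{eq:mn}
m_0=1,\qquad m_n=m\sum_{i=0}^{d_{n+1}-2}m_{n-1-i}\quad(n\geq1).
\end{equation}
\end{theorem*}

\begin{theorem*}[\cite{BC}]
When $d_n=d\wedge n$, we have $\P(N<\infty)=1$ if $\varrho(d-2)<1$, and $\P(N<\infty)<1$ if $\varrho(d-2)>1$. When $d_n\to\infty$, we have $\P(N<\infty)=1$.
\end{theorem*}

\subsection{The aging branching process}

The maximal ages are integers satisfying
\begin{equation}\tag{B}\label{B}
0\leq a_n\leq a_{n+1}\leq a_n+1\qquad(n\in\N).
\end{equation}
Generation $0$ is a finite population with ages at most $a_0$. The number $\bZ_n(a)$ of individuals of age $a$ in generation $n$ and the total size $\bZ_n=\sum_a\bZ_n(a)$ evolve by
\begin{equation}\label{eq:def}
\bZ_n(0)=\sum_{j=1}^{\bZ_{n-1}}R_{j,n}+I_n,\qquad
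\bZ_n(a)=\bZ_{n-1}(a-1)\ind_{a\leq a_n}\quad(a\geq1).
\end{equation}
Here the $R_{j,n}$ are independent copies of an $\N$-valued variable $R$ with mean $m>0$ and variance $\sigma^2<\infty$. They are independent of the pair formed by the initial population and the sequence $(I_n)$ of numbers of immigrants.

We write $Z$ instead of $\bZ$ for the process without immigration started from one newborn, and we set $m_n=\E(Z_n)$. The assumption on the immigration is
\begin{equation}\tag{C}\label{C}
\sum_{n\geq1} I_n/m_n<\infty\quad\text{and}\quad I_n\geq1\ \text{infinitely often},\qquad\text{a.s.}
\end{equation}

\begin{theorem*}
Assume \eqref{B} and $a_n\to\infty$.

\noindent $(i)$ The process $Z$ survives with positive probability, and $Z_n/m_n$ converges a.s.\ and in $L^2$ to a limit which is a.s.\ positive on survival.

\noindent $(ii)$ Under \eqref{C}, $\bZ_n/m_n$ converges a.s.\ to a limit in $(0,\infty)$.

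\noindent $(iii)$ In both cases, a.s.\ on survival, the proportion of individuals of age $a$ tends to $m/(m+1)^{a+1}$.
\end{theorem*}

This contains Theorems 1 and 3 of \cite{BC}. There the $I_n$ are independent, they stochastically dominate a fixed non-zero variable, and $\limsup n^{-1}\log\E(I_n)<\log(1+m)$.\footnote{The arXiv text of \cite{BC}, whose numbering we follow, prints $1+m$ for this bound, but its proof uses $\log(1+m)$. The logarithm is needed: if $I_n=\lceil\lambda^n\rceil$ with $\lambda>1+m$, then $\bZ_n/m_n\to\infty$.} These conditions imply \eqref{C}, by the Borel--Cantelli lemma and because $m_n^{1/n}\to1+m$ (Lemma~\ref{lem:growth}).

\subsection{Earlier work and discussion}

The description of a busy period by a branching process goes back at least to Kendall \cite{Kendall}, and Resing \cite{Resing} related polling systems to multitype processes with immigration. The process \eqref{eq:def} has unboundedly many types and is not homogeneous in time. General results in varying environment, such as \cite{CJ,BCN}, reduce the convergence to the behavior of first moments, which then has to be determined. The recent $L\log L$ theorems \cite{AD,BBC} allow infinitely many types, but concern homogeneous processes.

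The proof in \cite{BC}, the only one we know for this model, proceeds as follows. A many-to-one formula expresses the means through an inhomogeneous Markov chain, which satisfies a Doeblin condition. The resulting geometric rate is inserted in a second moment computation, where pairs of individuals are sorted by their last common ancestor. Further arguments treat the ages and the sum over immigrants, and survival comes from the theory with finitely many types. The Doeblin method is developed in \cite{BCG}, where it is applied to a renewal equation with increasing maximal age.

We follow instead a single number, the total of all births up to time $n$. It is a linear combination of the fluctuations of the successive generations. After normalization, the coefficient of each fluctuation is \emph{monotone in time}, by the identity \eqref{eq:key} below. So it converges, and no rate of convergence is required. This replaces the Markov chain, its ergodicity and the computation over pairs. Immigration is just one more term in the equation. From probability theory, the proof uses only the variance of a random sum, dominated convergence and L\'evy's $0$--$1$ law.

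Several ingredients are borrowed. Writing births as a linear recursion driven by centered noise is familiar for homogeneous processes; see for instance Janson \cite{Janson}. Dividing by a positive solution is a standard device for linear delay equations. So is the propagation of monotonicity in equations of the form \eqref{eq:key}, which are studied for example in \cite{BDRS}. Our contribution is to notice that the cumulative births lead to such an equation, and that this is enough.

From \cite{BC} we keep the elementary first moment estimates, which we prove again: the upper bound in Lemma~\ref{lem:key} and the first case of Lemma~\ref{lem:growth} are variants of \cite[Lemma 2.2 $(i)$, $(ii)$]{BC}. The link between the two models, the comparison with an independent bus and the strategy for two buses with bounded $d_n$ are also due to Bansaye and Camanes.

\subsection{Organization of the paper}

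Section~\ref{sec:aging} contains the whole proof of the Kesten--Stigum theorem, first without and then with immigration. The rest of the paper derives the results on buses. Section~\ref{sec:link} relates the two models, and Section~\ref{sec:bus} treats one bus and then two.

\section{Kesten--Stigum theorem for the aging branching process}\label{sec:aging}

We assume \eqref{B}, set $a_\infty=\lim a_n\in\N\cup\{\infty\}$, and suppose that
\[
\varrho:=\varrho(a_\infty)>1 .
\]
This always holds when $a_n\to\infty$. Bounded ages are included for use in Section~\ref{sec:bus}. All sequences are extended by $0$ to negative indices.

\subsection{The process without immigration}

Let $\Nonext=\{\forall n: Z_n>0\}$ and
\[
S_n=\sum_{k=0}^nZ_k(0),\qquad s_n=\E(S_n),\qquad b_n=\E(Z_n(0))=s_n-s_{n-1}.
\]
We have $b_0=1$ and $b_{n+1}=m\,m_n\geq m\,b_n$, so these means are positive.

\begin{theorem}\label{thm:main}
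$(i)$ The sequences $Z_n/m_n$ and $S_n/s_n$ converge a.s.\ and in $L^2$ to the same limit $W$.

\noindent $(ii)$ We have $\P(\Nonext)>0$, and $W>0$ a.s.\ on $\Nonext$.

\noindent $(iii)$ For each integer $0\leq a\leq a_\infty$, $Z_n(a)/Z_n\to m\varrho^{-a-1}$ a.s.\ on $\Nonext$.
\end{theorem}

\subsubsection{A linear equation with delay}

Put $\ell_n=n-a_n-1$. By \eqref{B}, $a\leq a_n$ implies $a-1\leq a_{n-1}$. Hence $Z_n(a)=Z_{n-a}(0)$ for $a\leq a_n$, and $Z_n=S_n-S_{\ell_n}$. Thus $S$ solves
\begin{equation}\label{eq:delay}
x_0=e_0,\qquad x_{n+1}-x_n=m\,(x_n-x_{\ell_n})+e_{n+1}\quad(n\geq0),
\end{equation}
with forcing terms $e_0=1$ and, for $n\geq1$,
\[
e_n=\xi_n:=\sum_{j=1}^{Z_{n-1}}(R_{j,n}-m).
\]
Its mean $s$ solves \eqref{eq:delay} with $e=(1,0,0,\ldots)$. The following deterministic lemma is the core of the proof.

\begin{lemma}\label{lem:key}
Let $x$ solve \eqref{eq:delay}, with $V:=\sum_{k\geq0}|e_k|/b_k<\infty$. Then $x_n/s_n$ converges, and $|x_n|\leq Vs_n$ for all $n$.
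\end{lemma}

\begin{proof}
By linearity $x_n=\sum_k e_kg^{(k)}_n$, where $g^{(k)}$ is the solution with forcing $(\ind_{n=k})_n$. By dominated convergence, it suffices to show for each $k$ that $u_n=g_n^{(k)}/s_n$ is non-decreasing and lies in $[0,1/b_k]$.

We have $u_n=0$ for $n<k$, and $u_k=1/s_k$. For $n\geq k$,
\[
s_{n+1}u_{n+1}=(1+m)s_nu_n-m\,s_{\ell_n}u_{\ell_n},\qquad
s_{n+1}=(1+m)s_n-m\,s_{\ell_n}.
\]
Subtracting $u_n$ times the second equation from the first gives
\begin{equation}\label{eq:key}
s_{n+1}\,(u_{n+1}-u_n)=m\,s_{\ell_n}\,(u_n-u_{\ell_n}).
\end{equation}
If $u$ is non-decreasing up to index $n$, the right-hand side is non-negative. So $u$ is non-decreasing, by induction.

The sequence $y=s-b_kg^{(k)}$ is also non-decreasing up to index $k$, since $y_n=s_n$ for $n<k$ and $y_k=s_{k-1}$. It satisfies $y_{n+1}-y_n=m(y_n-y_{\ell_n})$ for $n\geq k$, so the same induction shows that it is non-decreasing. Thus $y\geq0$, which means $u\leq1/b_k$.
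\end{proof}

\subsubsection{Growth of the means}

\begin{lemma}\label{lem:growth}
We have $b_{n+1}/b_n\to\varrho$. Consequently,
\[
b_n^{1/n}\to\varrho,\qquad m_n\sim\frac{\varrho}{m}\,b_n,\qquad s_n\sim\frac{\varrho}{\varrho-1}\,b_n .
\]
If $a_\infty<\infty$, then moreover $s_n/\varrho^n$ has a limit in $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $a_n\to\infty$. Between generations $n$ and $n+1$, only the individuals of age $a_n$ can die, and their mean number is $b_{n-a_n}$. They have reproduced $a_n$ times and all their children are alive in generation $n$, so $m_n\geq m\,a_nb_{n-a_n}$. Therefore
\[
0\leq 1+m-\frac{m_{n+1}}{m_n}\leq\frac{b_{n-a_n}}{m_n}\leq\frac1{m\,a_n}\longrightarrow0,
\]
and $b_{n+1}/b_n=m_n/m_{n-1}\to1+m$.

Let $a_\infty<\infty$. For large $n$, both $b_n$ and $\varrho^n$ satisfy $y_{n+1}=m(y_n+\cdots+y_{n-a_\infty})$. By induction $b_n=O(\varrho^n)$, so $s_n=O(\varrho^n)$. Also, $(\varrho^n)_{n\geq0}$ solves \eqref{eq:delay} with finitely many non-zero forcing terms. By Lemma~\ref{lem:key}, $\varrho^n/s_n$ has a finite limit, which must be positive. Taking differences gives $b_{n+1}/b_n\to\varrho$.

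The consequences follow from $b_{n+1}=m\,m_n$ and the Stolz--Ces\`aro theorem.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of $(i)$]
We have $\E(\xi_n^2)=\sigma^2m_{n-1}=\sigma^2b_n/m$, and $b_n$ grows geometrically. Hence $\sum_n\|\xi_n\|_2/b_n<\infty$, and
\[
V=1+\sum_{n\geq1}|\xi_n|/b_n\in L^2 .
\]
Lemma~\ref{lem:key}, applied to each sample path, shows that $S_n/s_n$ converges a.s.\ to a finite limit $W$. Since $s_n=O(b_n)$ and $\xi_n/b_n\to0$, we get a.s.
\begin{equation}\label{eq:limits}
\frac{Z_n(0)}{b_n}=\frac{S_n-S_{n-1}}{s_n-s_{n-1}}\longrightarrow W,\qquad
\frac{Z_n}{m_n}=\frac{Z_{n+1}(0)-\xi_{n+1}}{b_{n+1}}\longrightarrow W .
\end{equation}
Finally $0\leq Z_n\leq S_n\leq Vs_n$ and $s_n=O(m_n)$, so dominated convergence gives the convergence in $L^2$.
\end{proof}

\begin{proof}[Proof of $(ii)$]
By $(i)$, $\E(W)=1$. So $\P(\Nonext)\geq p:=\P(W>0)>0$.

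Let $\FF_k$ be the history up to generation $k$. A newborn of generation $k$ starts an aging process with maximal ages $a_{k+n}\geq a_n$. By killing some of its members earlier, we obtain a copy $\widetilde Z$ of $Z$, independent of $\FF_k$, such that $Z_{k+n}\geq\widetilde Z_n$ for all $n$. As $m_n/m_{k+n}\to\varrho^{-k}>0$, this gives
\begin{equation}\label{eq:pos}
\P(W>0\mid\FF_k)\geq p\qquad\text{on }\{Z_k(0)\geq1\}.
\end{equation}
Hence $\P(W>0\mid\FF_{k-1})\geq p\,\P(R\geq1)>0$ on $\{Z_{k-1}\geq1\}$. By L\'evy's $0$--$1$ law, the left-hand side tends a.s.\ to $\ind_{W>0}$. This indicator therefore equals $1$ a.s.\ on $\Nonext$.
\end{proof}

\begin{proof}[Proof of $(iii)$]
For large $n$, $Z_n(a)=Z_{n-a}(0)$. On $\{W>0\}$, \eqref{eq:limits} and Lemma~\ref{lem:growth} give $Z_n(a)/Z_n\sim b_{n-a}/m_n\to m\varrho^{-a-1}$.
\end{proof}

\subsection{The process with immigration}

Let $\bS_n=\bZ_0+\sum_{k=1}^n\bZ_k(0)$ for $n\geq0$.

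\begin{theorem}\label{thm:imm}
Under \eqref{C}, $\bZ_n/m_n$ and $\bS_n/s_n$ converge a.s.\ to the same limit $\bW\in(0,\infty)$. For each integer $0\leq a\leq a_\infty$, $\bZ_n(a)/\bZ_n\to m\varrho^{-a-1}$ a.s.
\end{theorem}

\begin{proof}
By conditioning, we may assume that the initial population and $(I_n)$ are deterministic. Now $\bZ_n=\bS_n-\bS_{\ell_n}-D_n$, where $D_n=0$ if $\ell_n\geq0$, and otherwise $D_n\leq\bZ_0$ is the number of initial individuals who are dead in generation $n$. So $\bS$ solves \eqref{eq:delay} with
\[
e_0=\bZ_0,\qquad e_n=\bxi_n+I_n-mD_{n-1},\qquad \bxi_n=\sum_{j=1}^{\bZ_{n-1}}(R_{j,n}-m).
\]
By \eqref{C}, $\sum_n(I_n+mD_{n-1})/b_n<\infty$. Lemma~\ref{lem:key}, applied to the means, gives $\E(\bS_n)=O(s_n)$. Hence $\E(\bxi_n^2)=\sigma^2\E(\bZ_{n-1})=O(b_n)$, and $\sum_n|e_n|/b_n<\infty$ a.s.

By Lemma~\ref{lem:key} again, $\bS_n/s_n$ converges a.s.\ to a finite limit $\bW$. Then \eqref{eq:limits} holds for $\bZ$, with $\bxi_{n+1}+I_{n+1}$ in place of $\xi_{n+1}$. The argument for \eqref{eq:pos} shows that $\P(\bW>0\mid\FF_k)\geq p$ for each of the infinitely many $k$ with $I_k\geq1$. So $\bW>0$ a.s., by L\'evy's $0$--$1$ law. The proportions of the ages follow from \eqref{eq:limits} as before.
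\end{proof}

\begin{remark}
Both theorems remain true if $\E(R\log^+R)<\infty$ replaces $\sigma^2<\infty$, with $L^1$ in place of $L^2$. Indeed, fix $\theta\in(1,\varrho)$ and split each $R_{j,n}$ according to whether it exceeds $\theta^n$. This classical truncation (see e.g.\ \cite{AH}) gives
\[
\E|\xi_n|\leq\big(m\,\theta^n\,\E(Z_{n-1})\big)^{1/2}+2\,\E(R\ind_{R>\theta^n})\,\E(Z_{n-1}),
\]
and likewise with immigration. Since $\E(Z_{n-1})=O(b_n)$ and $\sum_n\E(R\ind_{R>\theta^n})<\infty$, we get $\sum_n\E|\xi_n|/b_n<\infty$. The rest of the proofs is unchanged.
\end{remark}

\section{From the buses to the aging branching process}\label{sec:link}

Let $\Pi$ be a Poisson counting process of rate $\alpha$. If customers have been gathering for a time $t\geq0$ when a bus arrives, the number who board is distributed as
\[
R(t)=\min\{k\in\N:\Pi(t+k)\leq k\}.
\]
We set $R(t)=0$ for $t<0$, and recall the classical properties of this busy period. The time $t+R(t)$ is the first at which $u\mapsto u-\Pi(u)$ reaches the level $t$. So $R(\cdot)$ is non-decreasing and, by the strong Markov property, has stationary independent increments. We identify it with the compound Poisson process having the same finite-dimensional laws. Also, $R(t)$ is the total progeny of a Galton--Watson process with Poisson$(\alpha)$ offspring and a Poisson$(\alpha t)$ number of ancestors \cite{Kendall}. Its mean is $mt$ and its variance is $\sigma^2t$, where
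\[
m=\frac{\alpha}{1-\alpha},\qquad\sigma^2=\frac{\alpha}{(1-\alpha)^3}.
\]

\begin{proposition}\label{prop:link}
$(i)$ The two buses can be constructed from independent copies $R_n,R'_n$ $(n\geq1)$ of the process $R(\cdot)$ by
\begin{align*}
H_n&=H_{n-1}+\tau+B_n, & B_n&=R_n(L_n), & L_n&=H_{n-1}+\tau-H_{n-d_n},\\
H'_n&=H'_{n-1}+\tau+B'_n, & B'_n&=R'_n(L'_n), & L'_n&=H'_{n-1}+\tau-\max(H'_{n-d_n},H_n).
\end{align*}

\noindent $(ii)$ We have $H_n=n\tau+\bS_n$ for an aging process with $\bZ_0=0$, offspring law that of $R(1)$, immigration $I_n=R_n(d_n\tau)$, and maximal ages $a_0=0$, $a_n=d_{n+1}-2$ $(n\geq1)$. The corresponding means $m_n$ satisfy \eqref{eq:mn}.
\end{proposition}

\begin{proof}
$(i)$ Condition on the arrivals at the stations before $n$. Then $H_{n-d_n}$ and $L_n$ are constants, so the number who board the first bus at station $n$ has the law of $R(L_n)$. The time $\max(H'_{n-d_n},H_n)$ is a stopping time for the arrivals at station $n$, at which $H_n$ and $L'_n$ are known. The later arrivals form an independent Poisson process, which gives the conditional law $R(L'_n)$ for the second bus.

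$(ii)$ We have
\begin{equation}\label{eq:L}
L_n=d_n\tau+B_{n-d_n+1}+\cdots+B_{n-1}.
\end{equation}
Put $B_0=0$ and $\bZ_n(a)=B_{n-a}\ind_{a\leq a_n}$. Then $L_n=d_n\tau+\bZ_{n-1}$, and \eqref{eq:def} holds with $R_{j,n}=R_n(d_n\tau+j)-R_n(d_n\tau+j-1)$. Finally, $a_n<n$ for $n\geq1$, so $m_n=\sum_{i=0}^{a_n}b_{n-i}=m\sum_{i=0}^{a_n}m_{n-1-i}$.
\end{proof}

\section{Asymptotic behavior of the bus line}\label{sec:bus}

\subsection{One bus}

\begin{theorem}\label{thm:one}
$(i)$ Let $d_n=d\wedge n$ with $\alpha d<1$, and put $c=\tau/(1-\alpha d)$. Then $H_n/n\to c$ a.s., and $(H_n-cn)/\sqrt n$ converges in law to a centered Gaussian variable with variance $\alpha d\tau/(1-\alpha d)^3$. The same holds conditionally on $H_1,\ldots,H_k$, for any fixed $k$.

\noindent $(ii)$ If $d_n=d\wedge n$ with $\alpha d>1$, or if $d_n\to\infty$, then $H_n/m_n$ converges a.s.\ to a limit in $(0,\infty)$, and $\E(H_n)=O(m_n)$.
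\end{theorem}

\begin{proof}[Proof of $(i)$]
Put $q=m(d-1)<1$ and $\beta=md\tau/(1-q)$, so that $c=\tau+\beta$. Let $\Lambda_n=L_1+\cdots+L_n$. By the Markov property of $R(\cdot)$, we may take $B_n=R(\Lambda_n)-R(\Lambda_{n-1})$ for a single process $R(\cdot)$. Summing \eqref{eq:L}, we obtain
\begin{equation}\label{eq:clock}
\bS_n=R(\Lambda_n),\qquad\Lambda_n=d\tau n+\sum_{i=1}^{d-1}\bS_{n-i}+O(1),
\end{equation}
where the $O(1)$ term is deterministic. Since $R(t)/t\to m$ a.s., we have
\[
\bS_n\leq(m+o(1))\big(d\tau n+(d-1)\bS_n\big),
\]
so $\limsup\bS_n/n\leq\beta$. By \eqref{eq:clock} again, $\gamma=\liminf\bS_n/n$ satisfies $\gamma\geq md\tau+q\gamma$, so $\gamma\geq\beta$. Thus $H_n/n\to c$ and $\Lambda_n/n\to\beta/m$ a.s.

Next, \eqref{eq:clock} gives
\[
(1-q)(H_n-cn)=R(\Lambda_n)-m\Lambda_n-m\sum_{i=1}^{d-1}(\bS_n-\bS_{n-i})+O(1).
\]
The sum is bounded in $L^1$, because $\E(B_n)\leq md\tau+q\beta=\beta$ by \eqref{eq:L} and induction. We now use Anscombe's central limit theorem \cite{Anscombe}: if $\Lambda_n/n$ tends in probability to a constant $\lambda>0$, then $(R(\Lambda_n)-m\Lambda_n)/\sqrt n$ converges in law to $\mathcal N(0,\sigma^2\lambda)$. This gives the Gaussian limit, with variance $\sigma^2\beta/(m(1-q)^2)=\alpha d\tau/(1-\alpha d)^3$.

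Fixing the discrete variables $H_1,\ldots,H_k$ is conditioning on an event of positive probability, which depends on $R(\cdot)$ only on a bounded deterministic interval. This preserves a.s.\ limits, boundedness in $L^1$ and the law of the later increments of $R(\cdot)$. So the same argument applies.
\end{proof}

\begin{proof}[Proof of $(ii)$]
The $I_n$ are independent, $\P(I_n\geq1)\geq1-e^{-\alpha\tau}$ and $\E(I_n)\leq m\tau n$, so \eqref{C} holds. Theorem~\ref{thm:imm} and Lemma~\ref{lem:growth} give $H_n/m_n\to m\bW/(\varrho-1)$. Lemma~\ref{lem:key}, applied to $\E(\bS_n)$, gives the bound on the mean.
\end{proof}

\subsection{Coalescence of two buses}

\begin{theorem}\label{thm:two}
$(i)$ If $d_n=d\wedge n$ with $\alpha d<1$, then $N<\infty$ a.s.

\noindent $(ii)$ If $d_n=d\wedge n$ with $\alpha d>1$, then $N=\infty$ with positive probability.

\noindent $(iii)$ If $d_n\to\infty$, then $N<\infty$ a.s.
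\end{theorem}

Define $G$ by the same recursion as $H$, with $R'_n$ in place of $R_n$. It is an independent copy of $H$. Since the $R'_n$ are non-decreasing, induction shows that the increments of $H'$ are at most those of $G$. In particular,
\begin{equation}\label{eq:coupling}
H'_n\leq\mu+G_n,\qquad L'_n\leq G_n .
\end{equation}

\begin{proof}[Proof of $(i)$]
By \eqref{eq:coupling}, $\{N=\infty\}\subset A:=\{\forall n:H_n<\mu+G_n\}$. Let $\GG_k=\sigma(H_j,G_j:j\leq k)$. Given $\GG_k$, the processes $H$ and $G$ are independent, so by Theorem~\ref{thm:one} $(i)$ the limit law of $(H_n-G_n)/\sqrt n$ is centered Gaussian and non-degenerate. Hence $\P(A\mid\GG_k)\leq1/2$ for all $k$, and L\'evy's $0$--$1$ law gives $\P(A)=0$.
\end{proof}

\begin{proof}[Proof of $(ii)$]
We show that a large crowd at station $1$ can hold the second bus back forever. Put
\[
\widehat B_1=R'_1(\mu\wedge\tau),\qquad
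\widehat B_n=R'_n(\widehat B_{n-d_n+1}+\cdots+\widehat B_{n-1})\quad(n\geq2),
\]
and $\widehat S_n=\widehat B_1+\cdots+\widehat B_n$. Given $\widehat B_1=j$, the sequence $\widehat S$ is the sum of the cumulative births of $j$ independent aging processes without immigration, each started from one newborn in generation $1$. Each summand is at least $1$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:growth}, there is therefore $\varepsilon>0$ such that, with positive probability, it exceeds $\varepsilon\varrho^n$ for all $n\geq1$. Since $\widehat B_1$ is unbounded, the event
\[
E'=\{\forall n\geq1:\widehat S_n\geq K\varrho^n\}
\]
has positive probability for every $K$. On the other hand, $\P(H_d=d\tau)>0$ and $H_n=O(\varrho^n)$ a.s. So we can choose $K$ such that
\[
E=\{H_d=d\tau\}\cap\{\forall n\geq1:H_{n+d}\leq K\varrho^n\}
\]
has positive probability. The events $E$ and $E'$ are independent.

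On $E\cap E'$ we prove by induction that $B'_n\geq\widehat B_n$. If $n\leq d$, then $H_n=n\tau$ and
\[
L'_n=(\mu\wedge n\tau)+B'_1+\cdots+B'_{n-1}.
\]
If $n>d$, the induction hypothesis gives $H'_{n-d}\geq\widehat S_{n-d}\geq H_n$, so
\[
L'_n=d\tau+B'_{n-d+1}+\cdots+B'_{n-1}.
\]
In both cases $B'_n\geq\widehat B_n$, since $R'_n$ is non-decreasing. Thus $H'_n\geq\widehat S_n\geq H_{n+d}>H_n$ for all $n\geq1$, and $N=\infty$.
\end{proof}

\begin{proof}[Proof of $(iii)$]
By Theorem~\ref{thm:one} $(ii)$ and \eqref{eq:coupling}, a.s.\ $H_n/H_{n-1}\to1+m$ and the ratios $r_n=H'_n/H_n$ $(n\geq1)$ are bounded. The variables $\xi'_n=B'_n-m(L'_n)^+$ satisfy
\[
\E\big((\xi'_n)^2\big)=\sigma^2\,\E\big((L'_n)^+\big)\leq\sigma^2\,\E(G_n)=O(m_n).
\]
Hence $\sum_n(\xi'_n/m_n)^2<\infty$, and $\xi'_n/H_n\to0$ a.s.

On $\{N=\infty\}$ we have $H'_{n-1}+\tau>H_n$ for all $n\geq1$, since otherwise $B'_n=0$ and $H'_n\leq H_n$. So $(L'_n)^+\leq H'_{n-1}+\tau-H_n$, and
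\[
H'_n\leq(1+m)(H'_{n-1}+\tau)-mH_n+\xi'_n .
\]
Dividing by $H_n$ gives $r_n\leq r_{n-1}-m+o(1)$. This is impossible for a positive sequence, so $\P(N=\infty)=0$.
\end{proof}

\end{document}
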